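# Size-uniform fluctuation relations and exact finite-time corrections in two-temperature Ising models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fluctuation relation for the heat exchanged in a time $\tau$ by an $L\times L$ Ising model with two thermostats is studied analytically, at arbitrary temperatures. For single-spin-flip kinetics we prove that it holds for every individual value of the heat, uniformly in $L$, once a scaling variable $x$ is large. Here $x=\tau$ if the local field selects the bath, and $x=\tau/L$ if each half of the system has its own bath. In the second case we determine the scaling function of the corrections for all $x$. The leading correction at the typical heat is a second difference of Onsager's free energy. Spin-exchange kinetics behaves differently: from a quasi-equilibrium initial state, the relation fails for some heat values as long as $\tau\ll L^2$.

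## 1. Introduction

The fluctuations of a large system at equilibrium can be read off its free energy. No comparable rule is available in a non-equilibrium stationary state (NESS), where one of the few general results is the fluctuation relation (FR) [1,2]. Consider two baths with inverse temperatures $\beta_1>\beta_2>0$, and put $\Delta\beta=\beta_1-\beta_2$. Let $P(q)$ be the probability of exchanging a heat $q$ with one bath in a time $\tau$, counted as positive from hot to cold. The FR states that

$$\epsilon(q)=1-\frac{1}{q\,\Delta\beta}\ln\frac{P(q)}{P(-q)}\tag{1}$$

vanishes as $\tau\to\infty$. For an extended system, one wants to know how long $\tau$ must be compared with the size and with the relaxation times.

Piscitelli, Corberi, Gonnella and Pelizzola [3], following [4], addressed this question by simulating two-dimensional Ising models. They observed $\epsilon\simeq f(x)\sim1/x$, with $x=\tau$ or $x=\tau/L$ according to the coupling with the baths. This persisted below the critical temperature $T_c$, at times much shorter than the ergodic time. They also obtained a one-parameter fitting formula and its scaling from three assumptions: a quasi-equilibrium NESS, Gaussian fluctuations, and a mean heat proportional to the size of the contact. They expected the first assumption to apply for small $\Delta\beta$ above $T_c$.

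The closest rigorous results known to us are the local fluctuation theorems of Maes and of Maes, Redig and Verschuere [5], which hold up to a space-time boundary term. Here that term is of order $L^2$, so it gives no information on smaller heats. Heat statistics have been calculated for mean-field models [6] and for Ising chains [7]. The effect of temporal boundary terms is known for Brownian particles [8]. A convolution of equilibrium and non-equilibrium heat distributions, similar to the one found below, appears in the quenched large-$N$ ferromagnet [9].

In this Article we show that, for spin-flip kinetics, $\epsilon$ is small at large $x$ simultaneously for all sizes and all heats. For the static coupling we prove that the scaling function exists and obtain it with no fitting parameter. Neither result restricts the temperatures or uses the assumptions of [3].

Section 2 defines the spin-flip models, states the results and proves them. Section 3 treats conserved magnetization, and Section 4 discusses what remains open.

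## 2. Spin-flip systems between two heat baths

### 2.1 The models

Take $H=-\sum_{\langle ij\rangle}\sigma_i\sigma_j$ on $N=L^2$ sites, with $L\ge20$ even. Time is continuous. A spin attached to bath $n$ flips at the Metropolis rate $\min\{1,e^{-\beta_n\Delta E}\}$. We use the two couplings of [3,4].

* **Static coupling.** Boundaries are open. The left half is attached to bath 1 and the right half to bath 2. The *contact sites* are those of the two central columns. We set $V=L\tau$ and $a=2$.
* **Dynamic coupling** [10]. Boundaries are periodic. Flips with $|\Delta E|=8$ use bath 1, and flips with $|\Delta E|=4$ use bath 2. Every site is a contact site. We set $V=N\tau$ and $a=4$.

In both cases $x=V/N$. Let $Q^{(n)}$ be the heat released by bath $n$. Fix $n$, write $n'$ for the other index, and let $X=-Q^{(1)}$ if $n=1$ and $X=Q^{(2)}$ if $n=2$. Then $X\in a\mathbb Z$. We write $P(q)=P(X=q)$ for the process started in its stationary law $\mu$.

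Positive constants $c,C$ may change from line to line and never depend on $L$, $\tau$ or $q$. Three elementary facts will be used repeatedly.

First, all rates lie in $[c,1]$. The number of flips of $k$ given sites in a time $t$ is therefore dominated by a Poisson variable of mean $kt$. The probability that $d$ given sites flip once each in a time $t$, and no others flip, is at least

$$e^{-Nt}(ct)^d.\tag{2}$$

In particular $\mu(\sigma)\ge e^{-CN}$.

Second, generalized detailed balance relates the weights of a trajectory and of its reverse, each conditioned on its initial state:

$$\frac{P(\mathrm{traj})}{P(-\mathrm{traj})}=e^{\Delta\beta X-\beta_{n'}\Delta E}.\tag{3}$$

Summing over trajectories gives the standard boundary-term estimate

$$\left|\ln\frac{P(q)}{P(-q)}-q\,\Delta\beta\right|\le CN.\tag{4}$$

Third, we can write

$$X=\Delta U+J,\tag{5}$$

where $|U(\sigma)|\le CN$ and $J$ changes, by a bounded amount, only when a contact site flips. For the dynamic coupling take $U=0$. For the static coupling take $U=-H_1$ or $U=H_2$, where $H_n$ is the energy of the bonds inside half $n$. Up to sign, $J$ is then the change in the energy of the $L$ central bonds caused by flips in half $n$.

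Define the tilted law $dP_s=e^{sX}dP/\langle e^{sX}\rangle$. We always keep $s$ bounded and $x$ bounded away from zero, and constants may depend on these bounds. Let $\mathcal N$ count the flips within distance 3 of the contact sites. Since $|X|\le C(N+\mathcal N)$, we have $|\ln\langle e^{sX}\rangle|\le CV$. The Cauchy–Schwarz inequality and the Poisson tail then give, for any initial law,

$$P_s(\mathcal N>CV)\le e^{-V}.\tag{6}$$

### 2.2 Results at arbitrary temperatures

**Theorem 1.** *There is $x_*$, depending only on the temperatures, such that for both couplings, all $L$, all $x\ge x_*$ and every $q\neq0$ with $P(q)>0$,*

$$|\epsilon(q)|\le C\min\left\{\frac N{|q|},\ \sqrt{\frac{1+N^{-1}\ln\tau}{x}}\right\}.\tag{7}$$

*Moreover, $cV\le X\le CV$ with probability at least $1-e^{-cV}$. On this range of heats, $|\epsilon|\le C/x$.*

The first entry of (7) restates (4). The second covers all remaining heats, down to a single quantum. Since $\tau\le Lx$, it implies $|\epsilon(q)|\le C\sqrt{\ln x/x}$ for all $L$ and $q$.

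For the static coupling we can go further. Let $\nu\propto e^{-\beta_1H_1-\beta_2H_2}$ be the equilibrium law of the disconnected halves, and let

$$\Lambda_L(s)=\lim_{\tau\to\infty}\tau^{-1}\ln\langle e^{sX}\rangle .$$

Onsager's limit [11] for the logarithm of the partition function per site is

$$\varphi(\beta)=\ln2+\frac1{8\pi^2}\int_{[0,2\pi]^2}\ln\left[\cosh^22\beta-\sinh2\beta\,(\cos k_1+\cos k_2)\right]d^2k .$$

On the whole real line it is strictly convex and continuously differentiable, with $|\varphi'|\le2$. Put

$$b(s)=\tfrac12\left[\varphi(\beta_n+s)+\varphi(\beta_n-s)\right]-\varphi(\beta_n).\tag{8}$$

**Theorem 2.** *For the static coupling the following statements hold as $L\to\infty$.*

*(a) $\max_\sigma|\ln[\mu(\sigma)/\nu(\sigma)]|=o(N)$.*

*(b) The limit $\lambda(s)=\lim\Lambda_L(s)/L$ exists and satisfies $\lambda(s)=\lambda(-\Delta\beta-s)$. It is strongly convex on bounded intervals and grows faster than linearly.*

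*(c) Fix $x>0$, take $\tau=xL$, and define*

$$I(u)=\sup_s\,[su-x\lambda(s)-b(s)],\qquad f(u,x)=1-\frac{I(-u)-I(u)}{u\,\Delta\beta},\tag{9}$$

*with $f(0,x)$ defined by continuity. Then $N^{-1}\ln P(q)\to-I(u)$ whenever $q\in2\mathbb Z$ and $q/N\to u$. Furthermore,*

$$\sup_{q\in2\mathbb Z\setminus\{0\}}|\epsilon(q)-f(q/N,x)|\to0.\tag{10}$$

*(d) For all $u$, one has $0\le f(u,x)\le\min\{1,C/x\}$. If $x$ is large and $q$ is the even integer nearest to $\langle X\rangle$, then*

$$\ln\frac{P(q)}{P(-q)}=q\,\Delta\beta-\frac N2\Big[\varphi(2\beta_n-\beta_{n'})+\varphi(\beta_{n'})-2\varphi(\beta_n)+O(1/x)+o(1)\Big].\tag{11}$$

Part (a) establishes the quasi-equilibrium hypothesis of [3] on the volume scale. By (11), the order $1/x$ cannot be improved.

Expanding (11) for small $\Delta\beta$, with $\beta_n$ non-critical, reproduces the large-$x$ form of the fitting formula of [3], with its parameter fixed to $v^2_{\Delta E}=N\varphi''(\beta_n)$. At finite $\Delta\beta$, the amplitude in (11) is singular when $|2\beta_n-\beta_{n'}|=1/T_c$. This can happen with both baths above $T_c$.

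### 2.3 Validity of the relation for every value of the heat

We first extract a binomial component from the heat. This device is borrowed from the theory of local limit theorems [12]. Throughout this subsection $\tau\ge3$.

**Lemma 1.** *After adding auxiliary randomness, one can write $X=Y+aS$ and define a random integer $m$ with two properties under each $P_s$.*

1. *Given $(m,Y)$, the variable $S$ is a sum of $m$ independent signs with mean $\rho_s=\tanh[a(s+\Delta\beta/2)]$.*
2. *$P_s(m<cV)\le Ce^{-cV}$.*

*Proof.* Choose at least $cV/\tau$ horizontal bonds $(i,j)$ at mutual distance at least 7. For the static coupling choose central bonds away from the boundary, with $i$ on the left. A *block* consists of the sites within distance 2 of a chosen bond. A *cell* is a block during an interval $[3k,3k+3]\subset[0,\tau]$. There are at least $cV$ cells.

Call a cell *ready* if the following holds during its middle unit of time.

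* The block starts with all spins positive, except one specified neighbour of $j$ other than $i$.
* The flips in the block form one of three sequences: none, $ijij$, or $jiji$.

The sequence $ijij$ has energy changes $8,0,-4,-4$, so it contributes $-2a$ to $X$ for both couplings. Its reverse $jiji$ contributes $2a$.

All rates affected by $\sigma_i,\sigma_j$ depend only on the block. Given the rest of the trajectory, the outcomes in the ready cells are therefore independent. By (3), the heats $2a,0,-2a$ have weights $We^{a\Delta\beta},\,W_0,\,We^{-a\Delta\beta}$, with fixed $W,W_0>0$.

Let $\kappa=\min\{W,W_0/2\}$. Independently *mark* each ready cell, with probability $\kappa/W$ if it contains a cycle and $2\kappa/W_0$ otherwise. Under $P_s$, the three outcomes in a marked cell have weights proportional to

$$e^{2a(s+\Delta\beta/2)},\qquad2,\qquad e^{-2a(s+\Delta\beta/2)}.$$

This is the law of $a$ times the sum of two independent signs of mean $\rho_s$. Property 1 follows, with $m$ twice the number of marked cells and $aS$ the total heat of their cycles.

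For property 2, condition on the trajectory outside the cells and on the configurations at the times $3k$. No rate depends on two blocks, so the cells are then independent. For a given cell, let $r$ count the flips of the sites adjacent to the block, and $r'$ the flips inside it.

Compare the conditional law in the cell with independent unit-rate flips having the same endpoints. Its unnormalized density lies between $e^{-C(1+r+r')}$ and $e^{C(1+r+r')}$, so the normalization is at most $e^{C(1+r)}$. A cell can be made ready with a bounded number of flips. Hence it is marked with probability at least $e^{-C(1+r)}$.

By (6), at least half of the cells have $r\le C$, except with probability $e^{-V}$. A binomial tail bound completes the proof. ∎

**Lemma 2.** *Suppose that $\sqrt{\ln V/V}\le\gamma\le c$ and $P_s(X=q)\ge e^{-\gamma^2V}$. If $q'-q\in2a\mathbb Z$ and $|q'-q|\le\gamma V$, then*

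$$P_s(X=q')\ge e^{-C\gamma|q'-q|}P_s(X=q).$$

*Proof.* Consider the event $\{m\ge cV,\ |S-m\rho_s|\le B\gamma m\}$. For a large constant $B$, Lemma 1 and Hoeffding's inequality bound the probability of its complement by $e^{-2\gamma^2V}$. The complement thus carries at most a fraction $e^{-\gamma^2V}\le1/V\le\gamma$ of $P_s(X=q)$.

On the event, fix $(m,Y)$ and move $S$ by $(q'-q)/a$ in steps of 2. Each step multiplies or divides the binomial probability by

$$\frac{1+\rho_s}{1-\rho_s}\,\frac{m-S}{m+S+2}=e^{O(\gamma)}.$$

Summing over $(m,Y)$ gives the claim. ∎

*Proof of Theorem 1.* Take $s=-\Delta\beta/2$ and $N_*=N+\ln\tau$, so that $\ln V\le N_*$. We first find a small heat value that is not too unlikely under $P_s$.

Write $X_t$ for the heat up to time $t$ and let $M_t=\max_\sigma\langle e^{sX_t}\rangle_\sigma$, where $\sigma$ is the initial state. For $t=(\tau-1)/2$, the Markov property gives $\langle e^{sX}\rangle\le e^{CN}M_t^2$. Let $\sigma$ attain $M_t$. By (6), there are a final state $\eta$ and a heat $y$ with

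$$e^{sy}P_\sigma(X_t=y,\ \sigma(t)=\eta)\ge \frac{M_t}{CV2^N}.$$

By (3), the reversed trajectories have the same tilted weight up to a factor $e^{\pm CN}$. Concatenating the two families gives

$$P_\sigma(X_{2t}=0)\ge e^{-CN_*}M_t^2.$$

We use the first unit of time to choose the class of the heat modulo $2a$. Starting at $\sigma$ and staying there gives class 0, with probability at least $e^{-CN}$.

If class $a$ occurs at all, some flip $\zeta\to\zeta'$ has its heat in that class. By (2) and the pigeonhole principle, one can go from $\zeta'$ to $\sigma$ in time $1/2$, with some fixed heat of size $O(N)$, with probability at least $e^{-CN}$. Preceding this either by the flip or by a wait at $\zeta'$ realizes both classes.

Every class that occurs therefore contains a value $q_0$ with

$$|q_0|\le CN,\qquad P_s(X=q_0)\ge e^{-CN_*}.$$

Apply Lemma 2 with $\gamma$ a large multiple of $\sqrt{N_*/V}$, which is allowed when $x\ge x_*$. It gives $P_s(X=\pm q)\ge e^{-CN_*}$ for all possible values with $|q|\le\sqrt{N_*V}$. Apply it again, with a larger multiple, from $q$ to $-q$ and back:

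$$\Delta\beta\,|q\,\epsilon(q)|=\left|\ln\frac{P_s(X=q)}{P_s(X=-q)}\right|\le C|q|\sqrt{N_*/V}.$$

For $|q|>\sqrt{N_*V}$ the same bound follows from (4). This proves (7).

Finally, let $\mathcal A=\{m\ge cV,\ S\le0\}$. Since $\rho_{-\Delta\beta/2}=0$ and $\rho_0>0$, Lemma 1 gives $P_{-\Delta\beta/2}(\mathcal A)\ge1/3$ and $P(\mathcal A)\le e^{-cV}$. By (4), $\langle e^{-\Delta\beta X}\rangle\le e^{CN}$. Hence, for $x\ge x_*$,

$$\langle e^{-\Delta\beta X/2}\rangle\le3\langle e^{-\Delta\beta X}\rangle^{1/2}P(\mathcal A)^{1/2}\le e^{-cV}.$$

Markov's inequality gives the lower bound on $X$, and (6) gives the upper bound. ∎

### 2.4 Quasi-equilibrium form of the stationary state

In Sections 2.4–2.6 the coupling is static. Let $p^0_t$ be the transition probability of the disconnected halves, which is reversible for $\nu$. The next lemma shows that, on the volume scale, the initial state is forgotten in a time independent of $L$, even below $T_c$.

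**Lemma 3.** *For every $\delta>0$ there is $t$ such that, for all large $L$ and all $\sigma,\eta$,*

$$e^{-\delta N}\le p^0_t(\sigma,\eta)/\nu(\eta)\le e^{\delta N}.$$

*Proof.* Each inequality persists when $t$ increases, so we prove them separately.

*Upper bound.* Condition on the spins of a grid of lines with spacing $k$. The remaining boxes are independent and of finitely many types. By tensorization [13], they satisfy a logarithmic Sobolev inequality with a constant $A_k$ independent of $L$. Each grid configuration has probability at least $e^{-CN/k}$. The chain rule for entropy therefore gives

$$\nu\!\left(\psi^2\ln\frac{\psi^2}{\nu(\psi^2)}\right)\le A_k\,\mathcal E(\psi,\psi)+B\,\nu(\psi^2),\qquad B=CN/k,$$

where $\mathcal E$ is the Dirichlet form.

By Gross's theorem [13], this inequality implies that the semigroup has norm at most $e^{B(1/p-1/r)}$ from $L^p(\nu)$ to $L^r(\nu)$, whenever $1<p<r$ and $r-1\le(p-1)e^{4t/A_k}$. Take $1/p+1/r=1$ and test on the indicators of $\sigma$ and $\eta$:

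$$p^0_t(\sigma,\eta)/\nu(\eta)\le e^B[\nu(\sigma)\nu(\eta)]^{-1/r}\le e^{CN(1/k+1/r)}.$$

Now choose $k$ and $r$ large, and then $t$.

*Lower bound.* Cover all but $O(kL)$ sites by disjoint $k\times k$ squares in the interiors of the halves. Use the standard monotone coupling [14]. In each square, the process from any initial state lies between two processes $\xi^-\le\xi^+$, with all-minus and all-plus initial and boundary conditions. These pairs are independent in different squares.

Let $M$ be the magnetization per site of a square, and $m^*$ the spontaneous magnetization at its temperature. We use two equilibrium facts [15, Ch. 3]. The mean of $M$ with plus boundary condition is at least $m^*$. Also, $m^*$ is the right derivative at zero field of the pressure, which does not depend on the boundary condition.

Fix a small $\gamma>0$ and take $k$ large. With plus boundary condition, the first fact gives probability at least $\gamma/2$ to $M\ge m^*-\gamma$. The second fact and a Chernoff bound give probability at most $e^{-c_\gamma k^2}$ to $M>m^*+\gamma$. Changing the boundary condition alters probabilities by at most a factor $e^{Ck}$.

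Take $t$ large enough to equilibrate the squares. Then, with probability at least $e^{-Ck}$,

$$m^*-\gamma\le M(\xi^-)\le M(\xi^+)\le m^*+\gamma .$$

This occurs in all squares with probability at least $e^{-CN/k}$. On that event, every initial state has evolved to within $2\gamma N$ flips of the same configuration $\xi$, defined as $\xi^+$ in the squares and plus elsewhere.

Let $\chi$ be the law of $\xi$ given the event. With $t'=t+\gamma$, estimate (2) gives

$$p^0_{t'}(\sigma,\cdot)\ge e^{-CN/k-\gamma N}(c\gamma)^{2\gamma N}\chi\ge e^{-\delta N/2}\chi$$

for small $\gamma$ and large $k$. By reversibility and the Cauchy–Schwarz inequality,

$$\frac{p^0_{2t'}(\sigma,\eta)}{\nu(\eta)}=\sum_\zeta\frac{p^0_{t'}(\sigma,\zeta)\,p^0_{t'}(\eta,\zeta)}{\nu(\zeta)}\ge e^{-\delta N}\sum_\zeta\frac{\chi(\zeta)^2}{\nu(\zeta)}\ge e^{-\delta N}.\qquad∎$$

*Proof of Theorem 2(a).* For the connected system define

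$$K^s_t(\sigma,\eta)=\langle e^{sJ_t}\mathbf 1_{\sigma(t)=\eta}\rangle_\sigma .$$

By (5), its Perron eigenvalue is $e^{t\Lambda_L(s)}$, and $|\Lambda_L(s)|\le CL$.

Fix $\delta$, and let $t_0$ be the time given by Lemma 3. Consider a trajectory of duration $t_0$ with $r$ flips at contact sites. Its weights in $K^s_{t_0}$ and $p^0_{t_0}$ differ by a factor $e^{O(r+Lt_0)}$. By the Poisson bound, trajectories with $r>\delta N$ contribute less than $e^{-AN}$ to either kernel, for every $A$ and all large $L$. Since $\nu\ge e^{-CN}$, we get

$$K^s_{t_0}(\sigma,\eta)=\nu(\eta)e^{O(\delta N)}.$$

The normalized left Perron vector $\ell$ satisfies $\ell=e^{-t_0\Lambda_L}\ell K^s_{t_0}$, so $\ell=\nu e^{O(\delta N)}$. Every row of $K^s_{t_0}$ is therefore $\ell e^{O(\delta N)}$. Multiply on the right by $K^s_{t-t_0}$. Since $\delta$ is arbitrary, we obtain

$$K^s_t(\sigma,\eta)=\nu(\eta)\,e^{t\Lambda_L(s)+o(N)}\qquad\text{uniformly in }\sigma,\eta\text{ and }t\ge\sqrt L.\tag{12}$$

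Taking $s=0$ and $t\to\infty$ proves (a). ∎

### 2.5 Heat statistics per unit length of the contact

We prove Theorem 2(b) by cutting a large system into smaller squares. The cuts are as long as the contact, so the usual boundary estimate is too crude. We show instead that they have little influence on the contact during a time $t\ll L$.

We need the following consequence of Hölder's inequality, for a large scale $\mathcal V$. Suppose that $\ln\langle e^{A|F|}\rangle=O(\mathcal V)$ and $\ln\langle e^{A|G|}\rangle=o(\mathcal V)$ for every fixed $A$. Then

$$\ln\langle e^{F+G}\rangle=\ln\langle e^F\rangle+o(\mathcal V).\tag{13}$$

Indeed, the left side is at most $p^{-1}\ln\langle e^{pF}\rangle+o(\mathcal V)$ for each $p>1$, and convexity allows us to let $p\downarrow1$. The opposite inequality follows by exchanging $F$ and $F+G$.

*Existence of the limit.* Let $Z_L(t)=\max_\sigma\langle e^{sJ_t}\rangle_\sigma$. We always have $t\Lambda_L\le\ln Z_L(t)$. By (12), we can choose $t=t(L)\to\infty$ with $t=o(L)$ and

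$$\ln Z_L(t)=t\Lambda_L+o(Lt).\tag{14}$$

In a system of side $L'\ge L^2$, place $\lfloor L'/L\rfloor$ disjoint $L\times L$ squares centred on the contact line. A prime on an average refers to the dynamics in which all bonds leaving these squares are removed. The estimates below hold as $L\to\infty$, uniformly in $L'$ and in the initial state.

Put $w=\lceil22t\rceil$. Let $\hat J$ be the part of $J_t$ due to central bonds inside the squares, at distance greater than $w$ from their boundaries. Only $o(L')$ central bonds are omitted. By (13) with $\mathcal V=L't$, adding or removing their contributions is negligible for either dynamics.

Generate both dynamics with Poisson clocks of rate 2. At each ring, the spin flips with probability equal to half its rate. Fix the set $\omega$ of rings. Draw an arrow to each ring from the latest earlier ring at the same site and at each neighbouring site. The spin value after a ring depends only on the values at these predecessors, or on initial spins. Each of its two values has conditional probability at least $c$.

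Call a ring a *source* if its site is outside the squares or on their boundaries. The two dynamics use different rules only at sources. Call a ring a *target* if its site belongs to a bond counted in $\hat J$. The values at the targets determine $\hat J$.

Let $R(\omega)$ be the largest number of vertex-disjoint directed paths from sources to targets. By Menger's theorem, some set of $R$ rings meets all such paths. Replace the rule at these rings by a fair coin. This changes the probability of each outcome by a factor $e^{O(R)}$. After the replacement, the targets have the same joint law in the two dynamics. Hence

$$\langle e^{s\hat J}\mid\omega\rangle\le e^{CR(\omega)}\langle e^{s\hat J}\mid\omega\rangle'.\tag{15}$$

Each source-to-target path contains $w$ time-ordered rings at successively adjacent sites, ending at a contact site. The expected number $z$ of such sequences satisfies

$$z\le2L'\,4^w(2t)^w/w!\le2L'.$$

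By the factorial moment formula for Poisson processes, the expected number of unordered $r$-tuples of disjoint sequences is at most $z^r/r!$. Thus $P(R\ge r)\le z^r/r!$, and $\ln\langle e^{AR}\rangle\le2L'e^A=o(L't)$.

We may therefore average (15) and remove $R$ by (13). The squares are independent in the primed dynamics, so

$$t\Lambda_{L'}\le\ln Z_{L'}(t)\le\lfloor L'/L\rfloor\ln Z_L(t)+o(L't).$$

Together with (14), this gives $\limsup\Lambda_{L'}/L'\le\liminf\Lambda_L/L$. The limit exists.

*Properties of the limit.* The symmetry follows from (4). By Lemma 1, the variance of $X$ under $P_s$ is at least $cV$ for large $V$. Hence $\ln\langle e^{sX}\rangle-cVs^2/2$ is convex on the given bounded interval, and this passes to the limit.

Finally, each pair of spins on a central bond can be made to perform exactly $k$ four-flip cycles per unit time, each adding 4 to $J$. This has probability at least $e^{-C_kL\tau}$, so $\lambda(s)\ge4ks-C_k$ for every $k$. With the symmetry, this gives superlinear growth in both directions. ∎

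### 2.6 Scaling function of the finite-$\tau$ corrections

*Proof of Theorem 2(c).* By part (b), $x\lambda+b$ is strictly convex and superlinear. Thus $I$ is finite and continuously differentiable.

We do not assume that $\lambda$ is differentiable. To allow for this, fix $\alpha\in(0,1)$ and split $J=J'+J''$ at time $\alpha\tau$. Part (a) and (12) give, whenever $\tau/L\to x$,

$$\frac1N\ln\langle e^{s\Delta U+s'J'+s''J''}\rangle\to b(s)+x\,[\alpha\lambda(s')+(1-\alpha)\lambda(s'')].\tag{16}$$

The term $b(s)$ comes from the factor $\nu(e^{-sU})\,\nu(e^{sU})$, each half having $N/2$ sites.

Fix $u$ and let $s=I'(u)$. Then $u=b'(s)+xj$ for some subgradient $j$ of $\lambda$ at $s$. Choose points $s'<s<s''$ where $\lambda$ is differentiable, and choose $\alpha$ so that $\alpha\lambda'(s')+(1-\alpha)\lambda'(s'')=j$.

Tilt the law by the exponential in (16). The limit is differentiable at $(s,s',s'')$, so $(\Delta U,J',J'')/N$ concentrates at its gradient. In particular $X/N$ concentrates at $u$. Undoing the tilt and letting $s',s''\to s$ gives, for every $\gamma>0$,

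$$\liminf N^{-1}\ln P(|X/N-u|\le\gamma)\ge-I(u).$$

This bound survives if we prescribe $X$ modulo 4. To see this, apply it up to time $\tau-1/N$. In the remaining time, require either no flip or only the flip of a fixed spin of half $n$ with three neighbours. Each option has probability at least $c/N$, and the second changes $X$ by 2 modulo 4.

Now let $q/N\to u$. By the pigeonhole principle, there are values $q'\equiv q$ modulo 4 with $q'-q=o(N)$ and $P_s(X=q')=e^{-o(N)}$. Lemma 2, with $\gamma\to0$ slowly, yields

$$P_s(X=q)=e^{-o(N)}.\tag{17}$$

By (16), this says that $N^{-1}\ln P(q)\to-I(u)$.

To prove (10), it suffices to consider sequences along which $q/N$ has a limit.

* If the limit is finite and non-zero, the claim follows from what we have just proved.
* If it is infinite, both $\epsilon$ and $f$ tend to zero, by (4) and its consequence $|f|\le C/|u|$.
* If it is zero, (17) holds for both $q$ and $-q$ with $s=I'(0)$. Lemma 2 gives $\ln[P_s(X=q)/P_s(X=-q)]=o(|q|)$. Hence $\epsilon(q)\to1+2I'(0)/\Delta\beta=f(0,x)$. ∎

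*Proof of Theorem 2(d).* Put $s_\pm=I'(\pm u)$ and $y(u)=s_++s_-+\Delta\beta$. Then

$$f(u,x)=\frac1{u\,\Delta\beta}\int_0^uy(u')\,du'.$$

Adding the optimality conditions at $u$ and $-u$ gives

$$b'(s_+)+b'(s_-)+x(j_++j_-)=0,\tag{18}$$

where $j_\pm$ are subgradients of $\lambda$ at $s_\pm$. By the symmetry and strict convexity of $\lambda$, the sum $j_++j_-$ has the sign of $y$ when $y\neq0$. Since $b'$ is odd and increasing, $b'(s_+)+b'(s_-)$ has the sign of $y-\Delta\beta$. Thus (18) forces $0\le y<\Delta\beta$, and $0\le f<1$.

For $x\ge1$ and $|u|\le x$, we have $|j_\pm|\le3$, so $s_\pm$ stay in a fixed bounded interval. Strong convexity gives $|j_++j_-|\ge cy$. Since $|b'|\le2$, equation (18) gives $y\le C/x$. For $|u|>x$ we use $f\le C/|u|$.

Finally, $\langle X\rangle=\tau\Lambda_L'(0)$. If $u$ is a limit point of $\langle X\rangle/N$, then $u/x$ is a subgradient of $\lambda$ at 0, so $I(u)=0$. Substituting $s=-\Delta\beta-h$ in (9) gives

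$$I(-u)=u\,\Delta\beta+\sup_h\,[hu-x\lambda(h)-b(\Delta\beta+h)].$$

Here $hu-x\lambda(h)\le-cx\min\{h^2,|h|\}$, with equality at $h=0$, and $b$ is Lipschitz. For large $x$ the supremum is therefore $-b(\Delta\beta)+O(1/x)$, which is (11). ∎

### 2.7 States with broken symmetry

Both theorems remain true if $\mu$ is conditioned on non-negative magnetization. Indeed, the rates and the heat are invariant under reversal of all spins, so the initial law may be symmetrized. The symmetrized law lies between $\mu/2$ and $2\mu$, and such factors do not affect the estimates. The mean heat is unchanged up to $o(N)$ in the sense needed for (11), since by (16) and convexity the limit points of $\langle X\rangle/N$ are still subgradients of $x\lambda$ at 0.

Thus the FR holds to any prescribed accuracy after a time of order 1 for the dynamic coupling, and of order $L$ for the static one. The ergodic time does not enter. This proves the behaviour observed below $T_c$ in [3].

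## 3. Systems with conserved magnetization

The static coupling was simulated with spin flips in [4] and with spin exchanges in [3]. The variable $\tau/L$ was proposed for both. We now show that the two kinetics differ at large $L$.

Consider the Metropolis exchange dynamics of [3] in continuous time, at zero total magnetization. Exchanges of unequal neighbours have rates in $[c,1]$. Those involving no contact site have the same rates as in the disconnected system. The decomposition (5) holds, with $J$ changing only in exchanges that involve a contact site. Let $\nu_0$ be $\nu$ conditioned on zero magnetization in each half.

**Theorem 3.** *(a) For $s$ in a bounded interval, $\Lambda_L(s)\ge-C$ uniformly in $L$.*

*(b) Start from $\nu_0$ and let $2\le\tau=o(L^2)$. For every $\theta>0$ and all large $L$, there is $q>0$ with*

$$P(q)<e^{\theta q\Delta\beta}P(-q).$$

A Gaussian heat obeying the FR would have $\Lambda_L(-\Delta\beta/2)=-\Delta\beta\langle X\rangle/(4\tau)$. By (a), the stationary heat cannot be both Gaussian at this level and of mean proportional to $L\tau$, as assumed in [3]. By (b), from the quasi-equilibrium state there are heats with $\epsilon>1-\theta$, even when $\tau/L\to\infty$.

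*Proof.* We suppress exchanges at the contact by removing the negative spins from its neighbourhood. The same mechanism governs the survival of a target in a lattice gas [16].

Number the columns of each half by $d=1,2,\dots$, starting at the contact. For an integer $2\le w\le L/8$, put

$$h_i=\max\{0,\ln(w/d_i)\},\qquad\nu_h\propto\nu_0\,e^{\sum_ih_i\sigma_i}.$$

The relative entropy of $\nu_h$ with respect to $\nu_0$ is at most $2\sum_i h_i\le CLw$.

The field-free part of each half always contains at least $N/8$ spins of each sign. Swapping a negative spin at $i$ with one of the positive ones multiplies the weight by at least $ce^{2h_i}$. Summing over partners gives

$$\nu_h(\sigma_i=-1)\le C(d_i/w)^2.\tag{19}$$

Repeated swaps show in the same way that any pattern on eight given field-free sites has probability at least $c$.

As a trial process, denoted by a prime, use the disconnected Metropolis exchange dynamics reversible for $\nu_h$, started in $\nu_h$. Jensen's inequality gives

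$$\ln\langle e^{sX}\rangle\ge s\langle X\rangle'-\mathcal S,\tag{20}$$

where $\mathcal S$ is the relative entropy of the trial path law with respect to the true one started in $\nu_0$.

A bond $e$ with true rate $c_e$ and trial rate $c'_e$ contributes $\langle c'_e\ln(c'_e/c_e)-c'_e+c_e\rangle'$ to $\mathcal S$ per unit time. The quantity averaged is at most $C/d^2$ near column $d\le w$, and zero farther away. It also vanishes unless the bond carries a negative spin. By (19), the total rate is at most $CL/w$.

Moreover, $\langle\Delta U\rangle'=0$ and $\langle|J|\rangle'\le C\tau L/w^2$. Hence the right side of (20) is at least

$$-CL(w+\tau/w).\tag{21}$$

Take $w=\lfloor L/8\rfloor$ and $\tau\to\infty$. The dynamics is irreducible at fixed magnetization, so $\Lambda_L$ does not depend on the initial law. This proves (a).

For (b), take $s=-\theta\Delta\beta$ and $w=\lceil\sqrt\tau\rceil$, so that (21) is $o(N)$. During a final interval of length $t\le1$, change the trial rates to $c_e\exp(sX_e)$, where $X_e$ is the heat of the exchange on $e$. In that interval, the right side of (20) grows at the rate $\langle G\rangle'$, where

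$$G=\sum_ec_e\,[\exp(sX_e)-1].$$

At the start of the interval the law is $\nu_h$. For field-free bonds, detailed balance lets us replace the exponential by $\cosh(sX_e)$ in the average. For interior field-free bonds of half $n$, the bound on patterns shows that an exchange with $X_e\neq0$ is available with probability at least $c$. Therefore $\nu_h(G)\ge cN-CLw$.

Since $G$ is a sum of $O(N)$ bounded local terms, $|d\langle G\rangle'/dt|\le CN$. A small fixed $t$ thus gives $\ln\langle e^{-\theta\Delta\beta X}\rangle\ge cN-o(N)>0$. On the other hand,

$$\langle e^{-\theta\Delta\beta X}\rangle-1=\sum_{q>0}\left(e^{\theta q\Delta\beta}-1\right)\left[P(-q)-e^{-\theta q\Delta\beta}P(q)\right].$$

At least one square bracket must be positive, which proves (b). ∎

## 4. Discussion and Conclusions

We have proved that, for spin-flip kinetics, the variables $\tau$ and $\tau/L$ proposed in [3,4] control the approach to the FR at all temperatures and for every value of the heat. For the static coupling, the large deviations of the heat at finite $x$ are determined by two ingredients. One is the long-time function $\lambda$, which has the fluctuation symmetry about $-\Delta\beta/2$. The other is the equilibrium function $b$, which is symmetric about 0. The mismatch between these centres produces the correction (9), whose leading term (11) is explicit.

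Several questions remain open. We have no closed form for $\lambda$. For the dynamic coupling we have bounds but no limiting scaling function, and the rate in (7) may not be optimal at small heats. For conserved magnetization, Theorem 3(a) applies to the NESS, but Theorem 3(b) is proved only from the quasi-equilibrium state. It also does not exclude a scaling in $\tau/L$ restricted to typical heats. The sheared model of [3] is not covered here.
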